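\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{Boundary limits of Dirichlet series and their partial sums: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gardiner and Manolaki showed that the nontangential limit of an absolutely
convergent Dirichlet series in a half-plane agrees with the limit of any
subsequence of its partial sums at almost every boundary point where both
exist. This paper gives a short, self-contained proof that uses only the
maximum principle and the Poisson kernel of a half-plane.
\end{abstract}

\section{Partial sums of general Dirichlet series}

Let $0\leq \lambda _{1}<\lambda _{2}<\dots $ and $\lambda _{n}\to \infty $.
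We write $s=\sigma +it$ and $\mathbb{C}_{+}=\{\sigma >0\}$, and put
\begin{equation*}
f(s)=\sum_{n=1}^{\infty }a_{n}e^{-\lambda _{n}s},\qquad
S_{m}(s)=\sum_{n=1}^{m}a_{n}e^{-\lambda _{n}s}.
\end{equation*}
The notation $f\in D(\mathbb{C}_{+})$ means that the series converges
absolutely throughout $\mathbb{C}_{+}$. By the classical Abelian theorem,
convergence of $(S_{m})$ at a point of the imaginary axis $i\mathbb{R}$ forces
$f$ to tend nontangentially to the same limit there. Gardiner and Manolaki
(Theorem 1 of \cite{GM2}) found the following substitute for subsequences.
Limits are understood to be finite, and ``almost every'' refers to Lebesgue
measure.

\begin{theorem}
\label{one}Suppose that $f\in D(\mathbb{C}_{+})$ and $m_{1}<m_{2}<\dots $.
Let $E$ be the set of points $\zeta \in i\mathbb{R}$ at which
$(S_{m_{k}}(\zeta ))$ has a limit $S(\zeta )$, and let $F$ be the set of those
at which $f$ has a nontangential limit $f(\zeta )$. Then $f(\zeta )=S(\zeta )$
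for almost every $\zeta \in E\cap F$.
\end{theorem}

The proof in \cite{GM2} bounds the partial sums by a Green function, applies
the F. and M. Riesz theorem in a union of triangles, and then invokes a
convergence theorem for harmonic measures from \cite{GM1}. Most of the work
lies in that last theorem, which is proved by means of the Martin boundary and
the minimal fine topology. The argument below needs none of these tools, nor
any theorem on the existence of boundary values. It is convenient to prove the
result in the following form, where $\Gamma _{\alpha }$ denotes the triangle
\begin{equation*}
\Gamma _{\alpha }=\{\sigma +it:0<\sigma <\alpha ,\ |t|<\alpha \sigma \}
\qquad (0<\alpha \leq 1).
\end{equation*}

\begin{theorem}
\label{two}In the setting of Theorem \ref{one}, for almost every
$\zeta \in E$, the number $S(\zeta )$ belongs to the closure of
$f(\zeta +\Gamma _{\alpha })$ for all $\alpha \in (0,1]$.
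\end{theorem}

Theorem \ref{one} follows at once, since for $\zeta \in F$ the only point
common to all these closures is $f(\zeta )$. (Conversely, Theorem \ref{two}
could be deduced from Theorem \ref{one} and Plessner's theorem.)

From \cite{GM1} and \cite{GM2} we retain the idea of estimating a normalized
logarithm of the remainder $f-S_{m}$ on a union of triangles. Such regions go
back to Lusin and Privalov \cite{LP}, and the use of a Poisson integral as a
barrier on their sides to Calder\'{o}n \cite{Ca}. What is different here is
that we fix a single partial sum and average the barrier over a set at
distance about $1/\lambda _{m}$ from the axis. This yields an interior point at
which both $S_{m}/f$ and $1-S_{m}/f$ are small, which is impossible.

\section{Applications to Taylor series and universal series}

We record two known results that now have elementary proofs. The first is
Theorem 1 of \cite{GM1}.

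\begin{corollary}
\label{C1}Let $g$ be holomorphic on the unit disc, and fix a subsequence of
its Taylor polynomials about $0$. At almost every point of the unit circle
where this subsequence converges and $g$ has a nontangential limit, the two
limits are equal.
\end{corollary}

The second concerns series whose partial sums approximate arbitrary continuous
functions on segments of $i\mathbb{R}$. Bayart \cite{Bay} showed that such
series exist when $\lambda _{n}=\log n$, and Mouze \cite{Mo} has recently
treated all frequencies satisfying $\lambda _{n+1}-\lambda _{n}\to 0$. For
universal ordinary Dirichlet series the conclusion below was obtained in
\cite{GM2} with the help of Plessner's theorem, which we do not need.

\begin{corollary}
\label{C2}Let $f\in D(\mathbb{C}_{+})$, and suppose that, on each compact
segment of $i\mathbb{R}$, every constant is the pointwise limit of some
subsequence of $(S_{m})$. Then, for almost every $\zeta \in i\mathbb{R}$, all
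the sets $f(\zeta +\Gamma _{\alpha })$ are dense in $\mathbb{C}$.
\end{corollary}

\section{Proof of Theorem \protect\ref{two}}

We write $|K|$ for the Lebesgue measure of $K\subset \mathbb{R}$, and
$\sigma ^{-}=\max \{-\sigma ,0\}$. For a bounded continuous function
$\phi :\mathbb{R}\to \mathbb{R}$ and $\sigma >0$, let
\begin{equation*}
P_{\sigma }\phi (t)=\int_{\mathbb{R}}p_{\sigma }(t-y)\phi (y)\,dy,
\quad \text{where}\quad p_{\sigma }(y)=\frac{\sigma }{\pi (\sigma ^{2}+y^{2})}.
\end{equation*}
This is a harmonic function of $\sigma +it$ with boundary values $\phi $. The
kernel is even, has integral $1$, and satisfies
$p_{\sigma }(y)\leq \sigma /y^{2}$ and
$p_{\sigma }\ast p_{\sigma }=p_{2\sigma }$. If $v$ is subharmonic on
$\mathbb{C}_{+}$, and is continuous and bounded above on
$\overline{\mathbb{C}}_{+}$, then
\begin{equation}
v(it)\leq \phi (t)\ \text{ on }\mathbb{R}\quad \Longrightarrow \quad
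v(s)\leq P_{\sigma }\phi (t)\ \text{ on }\mathbb{C}_{+}.  \label{mp}
\end{equation}
(Apply the maximum principle to $v(s)-P_{\sigma }\phi (t)-\gamma \log |1+s|$
and let $\gamma \downarrow 0$.)

We need two estimates for Poisson integrals of small functions that vanish on
a compact set.

\begin{lemma}
\label{L1}Let $K\subset \mathbb{R}$ be compact and $\eta >0$. There exists
$\varepsilon >0$ with the following property. If $u$ is a continuous
subharmonic function on $\mathbb{C}$ such that
$0\leq u(s)\leq \varepsilon +\sigma ^{-}$, and $\phi (t)=u(it)$ vanishes on
$K$, then
\begin{equation*}
\int_{K}P_{\delta }\phi \,dt\leq \eta \delta \qquad (\delta >0).
\end{equation*}
\end{lemma}

\begin{proof}
By (\ref{mp}) we have $u(\delta /2+it)\leq P_{\delta /2}\phi (t)$. Thus the
subharmonic function $v(s)=u(\delta /2-\sigma +it)-\sigma $, which is at most
$\varepsilon $ on $\overline{\mathbb{C}}_{+}$, satisfies
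$v(it)\leq P_{\delta /2}\phi (t)$. Applying (\ref{mp}) to $v$ and taking
$\sigma =\delta /2$, we obtain $\phi -\delta /2\leq P_{\delta }\phi $. In
particular,
\begin{equation}
P_{\delta }\phi -\phi +\delta \geq 0\quad \text{on }\mathbb{R}.  \label{pos}
\end{equation}

Fix a smooth, compactly supported function $\chi \geq 0$ such that $\chi =1$
on $K$ and $\int_{\mathbb{R}}\chi \,dt\leq |K|+\eta /2$. Then
\begin{equation*}
\int_{\mathbb{R}}|P_{\delta }\chi -\chi |\,dt\leq \int_{\mathbb{R}}
\frac{\delta }{2y^{2}}\int_{\mathbb{R}}|\chi (t+y)+\chi (t-y)-2\chi (t)|
\,dt\,dy=C\delta ,
\end{equation*}
where $C$ depends only on $\chi $, and is finite because the inner integral is
$O(\min \{y^{2},1\})$. By (\ref{pos}) and Fubini's theorem,
\begin{align*}
\int_{K}P_{\delta }\phi \,dt+\delta |K|
&=\int_{K}(P_{\delta }\phi -\phi +\delta )\,dt
\leq \int_{\mathbb{R}}\chi \,(P_{\delta }\phi -\phi +\delta )\,dt \\
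&=\int_{\mathbb{R}}\phi \,(P_{\delta }\chi -\chi )\,dt
+\delta \int_{\mathbb{R}}\chi \,dt
\leq (C\varepsilon +|K|+\eta /2)\,\delta .
\end{align*}
It remains to choose $\varepsilon $ so that $C\varepsilon \leq \eta /2$.
\end{proof}

\bigskip

The second estimate is the classical computation for the Marcinkiewicz
integral (cf. Section I.2.3 of \cite{St}).

\begin{lemma}
\label{L2}Let $K\subset \mathbb{R}$ be compact and nonempty, let
$d(t)=\mathrm{dist}(t,K)$ and let $\eta >0$. For all sufficiently small
$\rho >0$, the function $\psi =\min \{d,\rho \}$ satisfies
\begin{equation*}
\int_{K}P_{\delta }\psi \,dt\leq \eta \delta \qquad (\delta >0).
\end{equation*}
\end{lemma}

\begin{proof}
If $y\notin K$, then $\int_{K}(t-y)^{-2}dt$ is bounded both by $2/d(y)$ and by
$|K|/d(y)^{2}$. Hence
\begin{equation*}
\frac{1}{\delta }\int_{K}P_{\delta }\psi \,dt
\leq \int_{\mathbb{R}\setminus K}\psi (y)\int_{K}\frac{dt}{(t-y)^{2}}\,dy
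\leq \int_{\mathbb{R}\setminus K}
\min \left\{ 2,\frac{\rho |K|}{d(y)^{2}}\right\} dy,
\end{equation*}
and the last integral tends to $0$ with $\rho $, by dominated convergence.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \protect\ref{two}]
\textit{Step 1: normalization.} Suppose that the conclusion fails at
$it_{0}\in E$. Then there are rationals $\alpha \in (0,1]$ and $r>0$ such that
$|f-S(it_{0})|\geq 5r$ on $it_{0}+\Gamma _{\alpha }$. If we choose
$c\in \mathbb{Q}+i\mathbb{Q}$ with $|c-S(it_{0})|<r$, then, for some
$N\in \mathbb{N}$, the point $t_{0}$ belongs to
\begin{equation*}
K=\{t\in \lbrack -N,N]:|S_{m_{k}}(it)-c|\leq r\text{ for }k\geq N,\
|f-c|\geq 4r\text{ on }it+\Gamma _{\alpha }\}.
\end{equation*}
There are countably many sets of this form, and each is compact, by
continuity. It is therefore enough to obtain a contradiction from the
assumption that one of them has $|K|>0$. On replacing $f$ by $(f-c)/r$, and
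adjoining the frequency $0$ if necessary, we may assume that $c=0$ and $r=1$.

Let $\eta =\alpha ^{2}|K|/50$. We take $\varepsilon $ from Lemma \ref{L1}, and
$\rho <\alpha $, $d$ and $\psi $ from Lemma \ref{L2}. We then fix $m=m_{k}$,
where $k\geq N$ is so large that $\lambda =\lambda _{m}$ satisfies
\begin{equation}
\lambda >\frac{10}{\rho },\qquad
\sum_{n\leq m}|a_{n}|\leq e^{\lambda \varepsilon },\qquad
\sum_{n>m}|a_{n}|e^{-\lambda _{n}\rho }\leq e^{-\lambda \rho /2}.  \label{m}
\end{equation}
Absolute convergence makes this possible, since the two sums are at most
\begin{equation*}
e^{\lambda \varepsilon /2}\sum_{n\geq 1}|a_{n}|e^{-\lambda _{n}\varepsilon /2}
\quad \text{and}\quad
e^{-\lambda \rho /2}\sum_{n>m}|a_{n}|e^{-\lambda _{n}\rho /2},
\end{equation*}
respectively. By (\ref{m}) we have
$|S_{m}(s)|\leq e^{\lambda (\varepsilon +\sigma ^{-})}$ on $\mathbb{C}$, and
also $|S_{m}|\leq 1$ on $iK$. Thus Lemma \ref{L1} applies to
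$u=\lambda ^{-1}\log ^{+}|S_{m}|$ and $\phi (t)=u(it)$. We define the
nonnegative harmonic function
\begin{equation*}
h(s)=P_{\sigma }\phi (t)+4\alpha ^{-2}P_{\sigma }\psi (t)\qquad
(s\in \mathbb{C}_{+}),
\end{equation*}
and note from (\ref{mp}) that
\begin{equation}
\max \{1,|S_{m}(s)|\}\leq e^{\lambda P_{\sigma }\phi (t)}\leq e^{\lambda h(s)}
\qquad (s\in \mathbb{C}_{+}).  \label{S}
\end{equation}

\medskip

\noindent \textit{Step 2: the maximum principle.} The bounded open set
\begin{equation*}
\omega =\{\sigma +it:0<\sigma <\rho ,\ d(t)<\alpha \sigma \}
\end{equation*}
is contained in $iK+\Gamma _{\alpha }$, so $|f|\geq 4$ on
$\overline{\omega }\cap \mathbb{C}_{+}$. The function
\begin{equation*}
w(s)=\frac{1}{\lambda }\log \left( \frac{1}{2}
\left\vert 1-\frac{S_{m}(s)}{f(s)}\right\vert \right) +\frac{\sigma }{2}-h(s)
\end{equation*}
is therefore subharmonic (or identically $-\infty $) on a neighbourhood of
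$\overline{\omega }\cap \mathbb{C}_{+}$. Since
$\frac{1}{2}|1-S_{m}/f|\leq \max \{1,|S_{m}|\}$ wherever $|f|\geq 4$, we see
from (\ref{S}) that
\begin{equation}
w(s)\leq \frac{\sigma }{2}-4\alpha ^{-2}P_{\sigma }\psi (t)\qquad
(s\in \overline{\omega }\cap \mathbb{C}_{+}).  \label{w}
\end{equation}
We examine the three kinds of point $s\in \partial \omega $.

\begin{enumerate}
\item[(i)] If $\sigma =0$, then the upper limit of $w$ at $s$ from within
$\omega $ is at most $0$, by (\ref{w}).

\item[(ii)] If $\sigma =\rho $, then
$|1-S_{m}(s)/f(s)|\leq |f(s)-S_{m}(s)|\leq e^{-\lambda \rho /2}$ by (\ref{m}),
so $w(s)\leq 0$.

\item[(iii)] If $0<\sigma <\rho $, then $d(t)=\alpha \sigma $. For $y$ in the
interval of length $\alpha \sigma $ centred at $t$, we have
$\psi (y)\geq \alpha \sigma /2$ and
$p_{\sigma }(t-y)\geq 4/(5\pi \sigma )\geq 1/(4\sigma )$. Hence
$P_{\sigma }\psi (t)\geq \alpha ^{2}\sigma /8$, and $w(s)\leq 0$ by (\ref{w}).
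\end{enumerate}

\noindent It follows that $w\leq 0$ on $\omega $. Together with (\ref{S}),
this gives
\begin{equation}
1\leq \left\vert \frac{S_{m}(s)}{f(s)}\right\vert
+\left\vert 1-\frac{S_{m}(s)}{f(s)}\right\vert
\leq e^{\lambda h(s)}\left( \frac{1}{4}+2e^{-\lambda \sigma /2}\right)
\qquad (s\in \omega ).  \label{key}
\end{equation}

\medskip

\noindent \textit{Step 3: choice of a point.} Let $\delta =10/\lambda $, so
that $\delta <\rho $. By Lemmas \ref{L1} and \ref{L2},
\begin{equation*}
\int_{K}h(\delta +it)\,dt\leq (1+4\alpha ^{-2})\eta \delta
\leq 5\alpha ^{-2}\eta \delta =\frac{|K|}{\lambda }.
\end{equation*}
Since $|K|>0$, there exists $t\in K$ such that $\lambda h(\delta +it)\leq 1$.
The point $\delta +it$ lies in $\omega $, so (\ref{key}) yields the
contradiction
\begin{equation*}
1\leq e\left( \frac{1}{4}+2e^{-5}\right) <\frac{3}{4}.
\end{equation*}
This proves Theorem \ref{two}, and with it Theorem \ref{one}.
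\end{proof}

\section{Proofs of the applications}

\begin{proof}[Proof of Corollary \protect\ref{C1}]
The function $f(s)=g(e^{-s})$ lies in $D(\mathbb{C}_{+})$, with
$\lambda _{n}=n-1$, and its partial sums are the Taylor polynomials of $g$
evaluated at $e^{-s}$. The map $s\mapsto e^{-s}$ preserves angles and takes
null subsets of $i\mathbb{R}$ to null subsets of the circle, so Theorem
\ref{one} gives the result.
\end{proof}

\bigskip

\begin{proof}[Proof of Corollary \protect\ref{C2}]
For each $c\in \mathbb{Q}+i\mathbb{Q}$ and $N\in \mathbb{N}$, we apply Theorem
\ref{two} to a subsequence that converges to $c$ on $[-iN,iN]$. If
$\zeta \in i\mathbb{R}$ lies outside the union of the resulting null sets,
then the closure of $f(\zeta +\Gamma _{\alpha })$ contains
$\mathbb{Q}+i\mathbb{Q}$ for every $\alpha $.
\end{proof}

\end{document}
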